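\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{Products of simple groups as profinite completions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kassabov and Nikolov showed that a topologically finitely generated product of finite simple groups whose ranks tend to infinity is the profinite completion of a finitely generated group. We give a short proof, starting from a group generated by two copies of $\Alt(8)$. Apart from the list of the finite simple groups, it uses only textbook facts.
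\end{abstract}

\section{Introduction}

Call a profinite group a \emph{profinite completion} if it is isomorphic to $\widehat G$ for some finitely generated residually finite group $G$. Which Cartesian products of finite simple groups are of this kind?

B.~H.~Neumann~\cite{Ne} constructed $2$-generated dense subgroups in products of alternating groups. Lubotzky, Pyber and Shalev~\cite{LPS} found that their completions have an extra factor $\widehat\Z$, and the same factor appears in the examples of Pyber~\cite{Py}. Kassabov and Nikolov removed it:

\begin{theorem}[\cite{KN}]\label{alt}
Every topologically finitely generated group of the form $\prod_{n\geq5}\Alt(n)^{f(n)}$ is a profinite completion.
\end{theorem}

Their main result covers the other simple groups as well.

\begin{definition}
If $S$ is a finite simple group, $l(S)$ denotes the greatest $l$ for which $\Alt(l)$ embeds in $S$.
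\end{definition}

\begin{theorem}[\cite{KN}]\label{main}
Suppose that $S_1,S_2,\ldots$ are finite simple groups with $l(S_n)\to\infty$, and that
$$
\mathfrak S=\prod_{n=1}^\infty S_n^{f(n)}
$$
is topologically finitely generated. Then $\mathfrak S$ is a profinite completion.
\end{theorem}

The proof in~\cite{KN} has two halves. The first treats one special product of alternating groups. It uses the congruence subgroup property for $\mathrm{EL}_3$ over a certain ring, and the overgroups of projective linear groups in symmetric groups. The second half passes to the general case by means of generation theorems of Tamburini--Wilson and Liebeck--Shalev. Kionke and Schesler~\cite{KS} replaced the first half by an elementary argument with \emph{telescopes}, which are directed systems modelled on branch groups. They kept the second half.

In this note we simplify both. The idea is to look only at the image of a group modulo the direct sum of the factors, and to ask that this image have no nontrivial finite quotient. The initial example then need not be dense, and we never have to identify its projections or compute its completion. Two evident relations between explicit permutations suffice. For the second half, a direct argument takes the place of the generation theorems.

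\begin{remark}
As in~\cite{KN}, the group we obtain is a \emph{frame}: a finitely generated subgroup $G\leq\mathfrak S$ which contains the direct sum of the factors and for which $\widehat G\to\mathfrak S$ is an isomorphism. If $f(n)<|S_n|^c$ for all $n$, the frame in~\cite{KN} has $22(c+1)$ generators. Our direct argument gives a much larger constant. With the generation theorems quoted instead, it gives $10(c+1)$; see the last remark of the paper.
\end{remark}

Section~\ref{tight} contains a criterion for a subgroup to be a frame. In Section~\ref{red} we reduce Theorem~\ref{main} to a statement about alternating groups, Theorem~\ref{key}, following the two-step plan of~\cite{KN}. That statement is proved in Section~\ref{constr}.

\subsection*{Notation}
\begin{itemize}
\item Permutations act on the right, $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$.
\item $\bigoplus T_n$ is the group of finitely supported elements of $\prod T_n$.
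\item Simple groups are non-abelian. (Cyclic $S_n$ in Theorem~\ref{main} would only contribute a finite direct factor, which is its own completion.)
\end{itemize}

\section{Tight subgroups}\label{tight}

Let $P=\prod T_n$ be a Cartesian product of finite groups and put $D=\bigoplus T_n$.

\begin{definition}
A subgroup $G\leq P$ is \emph{tight} if every homomorphism from $G$ to a finite group which kills $G\cap D$ is trivial.
\end{definition}

The quotient $G/(G\cap D)$ is familiar from Neumann's groups, and corresponds to the head of a telescope in~\cite{KS}. Three properties are immediate from the definition. They serve in place of the gluing lemma of~\cite{KN}.

\begin{itemize}
\item[(T1)] Subgroups of $D$ are tight.
\item[(T2)] A group generated by tight subgroups is tight.
\item[(T3)] For any homomorphisms $T_n\to T'_n$, the product map $P\to\prod T'_n$ takes tight subgroups to tight subgroups. In particular, conjugates of tight subgroups are tight.
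\end{itemize}

\begin{lemma}\label{crit}
Suppose that the $T_n$ are simple and that $G\leq P$ is dense and tight. Then $D\leq G$, and $\widehat G\to P$ is an isomorphism.
\end{lemma}

\begin{proof}
The projection $G\to T_n$ is onto, so by tightness some $x\in G\cap D$ has $x_n\neq1$. As $x$ has finite support and $G$ is dense, every $P$-conjugate of $x$ is a $G$-conjugate. Hence $G$ contains $[x,T_n]=T_n$. Thus $D\leq G$.

Let $N$ be a normal subgroup of finite index in $G$. Tightness gives $G=ND$, so $\bigoplus_{n\in J}T_n$ maps onto $G/N$ for some finite set $J$. In particular $G/N$ has trivial centre. The kernel of the projection $G\to\prod_{n\in J}T_n$ centralizes $\bigoplus_{n\in J}T_n$, and therefore lies in $N$. So the profinite topology of $G$ is the one induced from $P$. Since $G$ is dense, the lemma follows.
\end{proof}

\section{Reductions}\label{red}

The classification of the finite simple groups is used only in the next statement, which is not needed for Theorem~\ref{alt}.

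\begin{proposition}\label{gen}
Let $S_n$ be finite simple groups with $l(S_n)\to\infty$. There are integers $m_n\to\infty$ such that, for all large $n$, the group $S_n$ is generated by at most $171$ copies of $\Alt(m_n)$.
\end{proposition}

\begin{proof}
A simple group of Lie type of bounded rank is linear of bounded degree $N$. The group $\Alt(l)$ contains an elementary abelian $3$-group and an elementary abelian $5$-group of rank $\lfloor l/5\rfloor$. In any characteristic one of them is diagonalizable over the algebraic closure, so $\lfloor l/5\rfloor\leq N$ if $\Alt(l)$ embeds. Hence almost all $S_n$ are alternating or classical, with degree or rank tending to infinity. It remains to show that a classical simple group $S$ with a $BN$-pair of rank $r\geq5$ is generated by $171$ copies of $\Alt(r)$.

We recall the standard structure of $S$; see \cite[Chapter~2]{GLS}. Let $\F_q$ be the field of its natural module. Number the simple roots $\alpha_1,\ldots,\alpha_r$ as usual, so that the first $r-1$ form a path of type $A_{r-1}$. Let $M_i$ be generated by the root subgroups for $\pm\alpha_i$. Then $S$ is generated by
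$$
L=\langle M_1,\ldots,M_{r-1}\rangle\quad\text{and}\quad H=\langle M_{r-2},M_{r-1},M_r\rangle .
$$
The groups $L$ and $M=M_{r-1}\leq L\cap H$ are central quotients of $\SL_r(q)$ and $\SL_2(q)$. The group $H$ is a central quotient of one of
$$
\SL_4(q),\ \ \mathrm{Sp}_6(q),\ \ \mathrm{Spin}_7(q),\ \ \mathrm{Spin}^-_8(q),\ \ \mathrm{SU}_6(\sqrt q),\ \ \mathrm{SU}_7(\sqrt q),
$$
so it is quasisimple of order at most $q^{28}$. As $171=3(1+56)$, two claims finish the proof.

\medskip
(a) \emph{$\SL_r(q)$ is generated by three conjugates of the group $A\cong\Alt(r)$ of even permutation matrices.}

Write $e_{ij}$ for the matrix units and let $\lambda$ generate $\F_q^*$. For a suitable $3$-cycle $z\in A$ we have $[z,1+e_{41}]=1+e_{41}-e_{42}$, a transvection. All transvections are conjugate, so $1+\lambda e_{12}$ lies in a group generated by two conjugates of $A$. Now consider the set of $x\in\F_q$ with $1+xe_{ij}\in\langle A,1+\lambda e_{12}\rangle$. It is the same for all $i\neq j$, because $A$ is $2$-transitive. It contains $\lambda$, and it is closed under multiplication because $[1+xe_{12},1+ye_{23}]=1+xye_{13}$. So it is $\F_q$, and $\langle A,1+\lambda e_{12}\rangle=\SL_r(q)$.

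\medskip
(b) \emph{$H$ is generated by at most $56$ conjugates of $M$.}

A proper subgroup of $\SL_2(q)$, and hence of $M$, has index at least $(q+1)/2\geq\sqrt q$. We recall the argument, which goes back to Frobenius. The upper unitriangular group $U$ normally generates $\SL_2(q)$, so it acts nontrivially on the cosets. This permutation character of $U$ thus contains the trivial character and a nontrivial one. It also contains the conjugates of the latter under the diagonal matrices, and there are at least $(q-1)/2$ of these.

Let $K$ be a proper subgroup of $H$. As $H$ is quasisimple and $M$ is non-abelian, some $H$-conjugate $M'$ of $M$ is not contained in $K$. Then
$$
|\langle K,M'\rangle|\geq|K|\,|M':M'\cap K|\geq\sqrt q\,|K| .
$$
Starting from $K=1$, we reach $H$ in at most $56$ such steps.
\end{proof}

All the tight subgroups we need come from the following result, proved in Section~\ref{constr}.

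\begin{theorem}\label{key}
If $m_n\to\infty$, then every finite subset of $\prod_n\Alt(m_n)$ lies in a finitely generated tight subgroup.
\end{theorem}

Theorem~\ref{alt} follows at once: list the simple factors one by one, apply Theorem~\ref{key} to a finite set of topological generators, and use Lemma~\ref{crit}. Theorem~\ref{main} takes two steps.

Since $l(S_n)\to\infty$, each isomorphism type occurs only finitely often among the $S_n$. After collecting terms, and leaving aside the case of finite $\mathfrak S$, we may assume that the $S_n$ are pairwise non-isomorphic and that all $f(n)\geq1$.

\subsubsection*{Step 1}

\begin{proposition}\label{subdirect}
Some finitely generated tight subgroup $Y\leq\prod_nS_n$ projects onto every $S_n$.
\end{proposition}

\begin{proof}
By (T1) and (T2) we may ignore finitely many $n$. Take $m_n$ from Proposition~\ref{gen}. Alternating groups are $2$-generated, so Theorem~\ref{key} gives a finitely generated tight subgroup of $\prod\Alt(m_n)$ which projects onto each factor. Proposition~\ref{gen} provides $171$ coordinatewise embeddings $\prod\Alt(m_n)\to\prod S_n$ whose images together generate every coordinate. Let $Y$ be generated by the $171$ images of our subgroup. It is tight by (T2) and (T3).
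\end{proof}

\subsubsection*{Step 2}

Embed $Y$ in $\mathfrak S$ by the diagonal maps $S_n\to S_n^{f(n)}$. Choose $g_1,\ldots,g_c\in\mathfrak S$ so that, for each $n$, no two of the $f(n)$ coordinate projections $\mathfrak S\to S_n$ agree on all the $g_j$. Any topological generators will do. Put
$$
G=\langle Y,Y^{g_1},\ldots,Y^{g_c}\rangle .
$$
This group is finitely generated and tight, so by Lemma~\ref{crit} we only have to check that it is dense.

On a proper subdirect product of finitely many simple groups, two of the coordinate projections differ by an isomorphism \cite[Exercise~4.3]{Cam}. So if $G$ is not dense, there are distinct coordinate projections $\pi,\pi':\mathfrak S\to S_n$ and an automorphism $\alpha$ of $S_n$ with $\pi'=\alpha\circ\pi$ on $G$. On $Y$ the maps $\pi$ and $\pi'$ are equal and surjective, whence $\alpha=1$. For $y\in Y$ we now get
$$
\pi(y)^{\pi(g_j)}=\pi(y^{g_j})=\pi'(y^{g_j})=\pi(y)^{\pi'(g_j)} .
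$$
As $S_n$ has trivial centre, $\pi(g_j)=\pi'(g_j)$ for all $j$, contrary to the choice of the $g_j$. This proves Theorem~\ref{main}. \qed

\section{Theorem~\ref{key}}\label{constr}

\subsection{Words on a circle}

Let $\Sigma$ be an alphabet of four letters. For $k\geq1$ put
$$
\Omega_k=\{\pm1\}\times\Sigma^{\Z/k\Z}.
$$
A point $(\varepsilon,(y_i)_i)$ of $\Omega_k$ consists of a sign and a circular word of length $k$. The group
$$
E=\Alt(\{\pm1\}\times\Sigma)\cong\Alt(8)
$$
acts on $\Omega_k$ by changing the pair $(\varepsilon,y_0)$ and keeping the other letters. This is a multiple of its natural action, so $E\leq\Alt(\Omega_k)$. Let $w\in E$ be the change of sign $\varepsilon\mapsto-\varepsilon$. Let $B\leq E$ be the copy of $\Sym(\Sigma)$ which acts on $y_0$ alone. (Both $w$ and the elements of $B$ are even on $\{\pm1\}\times\Sigma$.) Finally, let $s$ rotate the word in the direction given by the sign:
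$$
s:\ (\varepsilon,(y_i)_i)\longmapsto(\varepsilon,(y_{i+\varepsilon})_i).
$$

Changing the sign reverses the rotation, that is, $wsw=s^{-1}$. Hence
\begin{equation}\label{r1}
s^2=w\,w^s\in\langle E,E^s\rangle .
\end{equation}
For $b\in B$, the conjugate $b^{s^j}$ applies $b$ to the letter $y_{-\varepsilon j}$ and changes nothing else. Hence
\begin{equation}\label{r2}
[B,B^{s^j}]=1\qquad\text{for }0<j<k .
\end{equation}

In the language of Barbieri, Kari and Salo~\cite{BKS}, the group $E$ consists of state-symbol permutations of a reversible Turing machine, and $s$ is a state-dependent shift. They too approximate groups of such machines by finite groups, using periodic tapes.

\subsection{The construction}

Let $k_n\to\infty$ be positive integers. Regard $E$ as a diagonal subgroup of $\prod_n\Alt(\Omega_{k_n})$, and $s$ as an element of $\prod_n\Sym(\Omega_{k_n})$.

\begin{proposition}\label{seed}
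The subgroup $X=\langle E,E^s\rangle$ of $\prod_n\Alt(\Omega_{k_n})$ is tight.
\end{proposition}

\begin{proof}
Let $D=\bigoplus\Alt(\Omega_{k_n})$, and let $\psi:X\to Q$ be a homomorphism to a finite group which kills $X\cap D$. By~(\ref{r1}) the element $t=s^{2|Q|}$ lies in $X$, and $\psi(t)=1$. By~(\ref{r2}) the group $[B,B^t]$ is trivial in every coordinate with $k_n>2|Q|$, so it lies in $X\cap D$. Thus $\psi(B)$ commutes with $\psi(B^t)=\psi(B)$. But $B$ is non-abelian and $E$ is simple, so $\psi(E)=1$.

Since $s$ commutes with $t$, we also have $[B^s,(B^s)^t]=[B,B^t]^s\leq X\cap D$. The same argument gives $\psi(E^s)=1$.
\end{proof}

The use of~(\ref{r2}) here is Gruenberg's argument~\cite{Gr} that $B\wr\Z$ is not residually finite. An inverting involution is also what removes the unwanted quotients in~\cite{KN}.

To pass from $X$ to arbitrary elements we need a covering lemma of a standard kind.

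\begin{lemma}\label{cover}
Let $m\geq8$, and let $w\in\Alt(m)$ be an involution moving at least $m/4$ points. Then every element of $\Alt(m)$ is a product of exactly $32$ conjugates of $w$ under $\Sym(m)$.
\end{lemma}

Granting this, we prove Theorem~\ref{key}. By (T1) and (T2) we may assume that all $m_n\geq8$, and it is enough to treat a single element $x\in\prod\Alt(m_n)$. Let $k_n$ be the largest integer with $2\cdot4^{k_n}\leq m_n$, and identify $\Omega_{k_n}$ with a subset of $\{1,\ldots,m_n\}$. Then $k_n\to\infty$, and $X$ becomes a tight subgroup of $\prod\Alt(m_n)$.

In the $n$th coordinate, $w\in X$ moves $2\cdot4^{k_n}>m_n/4$ points. Applying Lemma~\ref{cover} in every coordinate, we find $h_1,\ldots,h_{32}\in\prod\Sym(m_n)$ with
$$
x=w^{h_1}\cdots w^{h_{32}}\in\langle X^{h_1},\ldots,X^{h_{32}}\rangle .
$$
This subgroup of $\prod\Alt(m_n)$ is finitely generated, and it is tight by (T2) and (T3). \qed

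\subsection{Proof of Lemma~\ref{cover}}

Write $w$ as a product of $h$ disjoint double transpositions $(a\,b)(c\,d)$, so that $4h\geq m/4$. For $0\leq j\leq h$, replace $j$ of them by the corresponding $(a\,c)(b\,d)$. This gives a conjugate $w'$ for which $ww'$ consists of $j$ disjoint double transpositions. So every permutation of that cycle type, including the identity, is a product of two conjugates of $w$.

An even permutation with square $1$ consists of at most $m/4\leq4h$ disjoint double transpositions. It is therefore a product of eight conjugates of $w$. It remains to write a given $g\in\Alt(m)$ as a product of four even permutations with square $1$.

A cycle is a product of two reflections, so $g=xy$ with $x^2=y^2=1$. If $x$ and $y$ are even we are done. Otherwise both are odd. Pick a $2$-cycle $\sigma$ of $x$, a $2$-cycle $\tau$ of $y$, and a transposition $\rho$ disjoint from $\sigma$ and $\tau$. Then $g=(x\sigma)(\sigma\rho)(\rho\tau)(\tau y)$ is the required product. \qed

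\begin{remark}
Here is the count of generators promised in the Introduction. It follows from~\cite{TW} and \cite[Theorem~1.2]{LS} that, if $F$ is a finite group other than a $2$-group, then $F*F$ maps onto all alternating groups of large enough degree and all classical simple groups of large enough rank. Apply this to $F_k=\langle E,E^s\rangle\leq\Alt(\Omega_k)$. If $k_n\to\infty$ slowly enough, then almost every $S_n$ is generated by two homomorphic images of $F_{k_n}$.

The tight group $X\leq\prod F_{k_n}$ is $4$-generated and projects onto each factor. So in Proposition~\ref{subdirect} we may generate $Y$ by two images of $X$, together with two elements of $\bigoplus S_n$ which generate the remaining coordinates (finite simple groups are $2$-generated). If $f(n)\leq|S_n|^c$ for all $n$, then $c$ elements $g_j$ suffice in Step~2, and $G$ has $10(c+1)$ generators. This route needs neither the matrix arguments of Proposition~\ref{gen} nor Lemma~\ref{cover}.
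\end{remark}

\begin{thebibliography}{99}

\bibitem{BKS} S. Barbieri, J. Kari and V. Salo, \emph{The group of reversible Turing machines}, arXiv:1603.08715.

\bibitem{Cam} P. J. Cameron, \emph{Permutation groups}, London Math. Soc. Student Texts 45, Cambridge Univ. Press, 1999.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gr} K. W. Gruenberg, \emph{Residual properties of infinite soluble groups}, Proc. London Math. Soc. (3) 7 (1957), 29--62.

\bibitem{KN} M. Kassabov and N. Nikolov, \emph{Cartesian products as profinite completions}, Int. Math. Res. Not. (2006), arXiv:math/0602446.

\bibitem{KS} S. Kionke and E. Schesler, \emph{From telescopes to frames and simple groups}, arXiv:2304.09307.

\bibitem{LS} M. W. Liebeck and A. Shalev, \emph{Residual properties of the modular group and other free products}, J. Algebra 268 (2003), 264--285.

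\bibitem{LPS} A. Lubotzky, L. Pyber and A. Shalev, \emph{Discrete groups of slow subgroup growth}, Israel J. Math. 96 (1996), 399--418.

\bibitem{Ne} B. H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. 12 (1937), 120--127.

\bibitem{Py} L. Pyber, \emph{Groups of intermediate subgroup growth and a problem of Grothendieck}, Duke Math. J. 121 (2004), 169--188.

\bibitem{TW} M. C. Tamburini and J. S. Wilson, \emph{A residual property of certain free products}, Math. Z. 186 (1984), 525--530.

\end{thebibliography}
\end{document}
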